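# Truncated Pivot in three swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behnezhad, Charikar, Ma and Tan proved that stopping parallel Pivot after $r$ rounds increases its expected correlation clustering cost by at most $\frac{8}{2r-1}\mathrm{OPT}$. We give a short, self-contained proof of a stronger statement: the expected cost grows by a factor of at most $1+1/r$, hence by at most $\frac3r\mathrm{OPT}$. The proof exchanges the two ends of a two-edge path three times and then sums a telescoping series. It uses no query oracles, query paths or martingales. A separate final section improves the factor to $1+8e^{-\sqrt r/4}$, so $O(\log^2(1/\varepsilon))$ rounds give a $(3+\varepsilon)$-approximation.

## 1. Introduction

Let $G=(V,E)$ be a simple graph on $n$ vertices. A partition of $V$ into clusters *errs* on each edge between two clusters and on each non-edge inside a cluster. Its *cost* is the number of errors, and $\mathrm{OPT}$ is the minimum cost. The two algorithms below use the same uniformly random ordering $x_1,\dots,x_n$ of $V$. The words "earlier" and "later" refer to this ordering.

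**Pivot** [1]. At step $t=1,\dots,n$, the vertex $x_t$ is *drawn*. A vertex is *active* at step $t$ if it is unclustered when the step begins. If $x_t$ is active, it becomes a *pivot* and forms a new cluster with its active neighbours. Otherwise nothing happens. We write $p(v)$ for the pivot of the cluster of $v$.

**$r$-Pivot** [2]. Initially all vertices are *unsettled*. In each of $r$ rounds, every unsettled vertex that is earlier than all its unsettled neighbours is *marked*, and then the marked vertices and their neighbours become *settled*. At the end, each marked vertex starts a cluster. An unmarked vertex $v$ joins its earliest marked neighbour, provided that one exists and no unsettled neighbour of $v$ is earlier than it. Otherwise $v$ is a singleton.

Let $C$ and $C_r$ be the costs of Pivot and $r$-Pivot.

### Previous results

Ailon, Charikar and Newman [1] proved $\mathbb E C\le 3\,\mathrm{OPT}$. With high probability, all vertices are settled within $O(\log^2 n)$ rounds (Blelloch, Fineman and Shun [3]), and in fact within $O(\log n)$ rounds (Fischer and Noever [7]). The main theorem of Behnezhad, Charikar, Ma and Tan [2] is that, for every $G$ and every $r\ge1$,

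$$\mathbb E C_r\le \mathbb E C+\frac{8}{2r-1}\,\mathrm{OPT}.\tag{1}$$

Their proof charges each extra error to a distant triangle found by a recursive query oracle. It bounds the charges by rotating ranks along query paths, following Yoshida, Yamamoto and Ito [8], and then analysing the preimages of the rotations case by case.

The simplest earlier route to (1) that I know goes through the Pruned Pivot analysis of Dalirrooyfard, Makarychev and Mitrović [5]. They show that isolating all vertices whose query trees have at least $k$ edges costs at most $4\,\mathrm{OPT}/\lceil (k-1)/2\rceil$ in expectation. A vertex unsettled after $r$ rounds has query depth at least $2r$ [2], so this gives (1) with coefficient $4/r$. Their proof charges errors to "expensive extended query paths" and counts these by a supermartingale argument involving "dangerous" paths. They later used the same method to simplify the analysis of [8]; see [6]. Chakrabarty and Makarychev [4] gave a short submartingale analysis of a different algorithm, in which each vertex keeps only its $k$ earliest neighbours.

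### What is new

**Theorem 1.** For every graph and every integer $r\ge1$,

$$\mathbb E C_r\le\Big(1+\frac1r\Big)\mathbb E C\le \mathbb E C+\frac3r\,\mathrm{OPT}.$$

Since $3/r<8/(2r-1)$, this implies (1). The main contribution is the proof, which rests on one new inequality (Lemma 3):

> In expectation, the extra cost of stopping after round $r$ is at most $3/2$ times the number of edges cut by the pivots marked in round $r$.

No edge is cut twice, so summing over rounds gives the theorem. The inequality is proved by counting paths on three vertices, whereas [2] and [5] follow query paths of unbounded length.

The symmetry used in the counting is the one behind the triangle argument of [1]. Our first use of it compares drawing a clustered neighbour of a vertex with drawing an active one. That comparison also drives the potential functions of [4, 5, 6].

The same framework gives a much faster rate, which to my knowledge is also new.

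**Theorem 2.** For every graph and every integer $r\ge 1$,

$$\mathbb E C_r\le\big(1+8e^{-\sqrt r/4}\big)\,\mathbb E C.$$

In particular, for $0<\varepsilon\le1$, any $r\ge16\ln^2(24/\varepsilon)$ gives $\mathbb E C_r\le(3+\varepsilon)\mathrm{OPT}$.

By comparison, (1) needs $r=\Theta(1/\varepsilon)$. Sections 2 and 3 prove Theorem 1 from scratch. Section 4 proves Theorem 2 and is not needed for Theorem 1.

## 2. Two standard facts

The first fact compares the outputs of the two algorithms and is essentially in [2]. Let the rounds continue until every vertex is settled, and let $\rho(v)$ be the round in which $v$ becomes settled. Call a non-pivot $v$ *$r$-detached* if it has a neighbour $u$, equal to or earlier than $p(v)$, with $\rho(u)>r$.

**Lemma 1.**

- (a) $\rho(x_t)$ is determined by $x_1,\dots,x_t$.
- (b) The vertices that are eventually marked are exactly the pivots. Hence $\rho(v)\le\rho(p(v))$ for all $v$.
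- (c) The output of $r$-Pivot is the output of Pivot with each $r$-detached vertex moved to a singleton.

*Proof.* While $v$ is unsettled, no later neighbour of $v$ can be marked. So, in a given round, an unsettled $v$ is marked if all its earlier neighbours are already settled. It becomes settled without being marked if an earlier neighbour is marked. Otherwise it stays unsettled. Induction on $t$ gives (a). Also, $v$ is eventually marked if and only if none of its earlier neighbours is. The pivots obey the same recursion, which gives (b).

For (c), let $v$ be a non-pivot, so that $p(v)$ is its earliest pivot neighbour. If $\rho(p(v))>r$, then $v$ is $r$-detached. It is also a singleton, because after $r$ rounds $p(v)$ is unsettled and earlier than every marked neighbour of $v$. If $\rho(p(v))\le r$, then $p(v)$ is the earliest marked neighbour of $v$, and $v$ joins it exactly when $v$ is not $r$-detached. Finally, a pivot has no marked neighbour, so it never joins another vertex's cluster. ∎

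Let $X_r$ be the number of edges that lie inside a Pivot cluster and have an $r$-detached end. Splitting a cluster creates no errors on non-edges, and an $(r+1)$-detached vertex is also $r$-detached. Therefore

$$C_r\le C+X_r\qquad\text{and}\qquad X_1\ge X_2\ge\cdots.\tag{2}$$

From now on, "cluster" means a cluster of Pivot. A pivot *cuts* an edge if its cluster takes one end while the other end stays active. Each edge between two clusters is cut by exactly one pivot. Define

$$K_r=\text{the number of edges cut by pivots $p$ with }\rho(p)\ge r,\qquad k_r=\mathbb E K_r .$$

Thus $K_1$ counts all cut edges. The second fact is the triangle argument of [1].

**Lemma 2.** $\ \tfrac32k_1=\mathbb E C\le3\,\mathrm{OPT}$.

*Proof.* Call a set $T$ of three vertices *bad* if it spans exactly two edges. Let $y_T$ be the probability that a specified vertex of $T$ is drawn while all of $T$ is active. Active vertices have not been drawn yet, so $y_T$ does not depend on which vertex is specified.

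Pivot errs on a pair $e$ exactly when, for some bad $T\supset e$, the third vertex of $T$ is drawn while all of $T$ is active. Such a draw clusters a vertex of $e$, so it happens at most once. Hence

$$\sum_{\text{bad }T\supset e}y_T=\Pr[\text{Pivot errs on }e]\le1 .$$

Summing over all edges gives $k_1=2\sum_T y_T$. Summing over all pairs gives $\mathbb E C=3\sum_T y_T$. Every bad $T$ contains an error of a fixed optimal clustering, so summing over those errors gives $\sum_T y_T\le\mathrm{OPT}$. ∎

## 3. Proof of Theorem 1

**Lemma 3.** For every $r\ge1$, $\ \mathbb E X_r\le\frac32(k_r-k_{r+1})$.

*Proof.* Fix $r$. At step $t$, call

- a vertex $u$ *slow* if it is already clustered and $\rho(p(u))\ge r$;
- a vertex *blocked* if it is active and has a slow neighbour among $x_1,\dots,x_{t-1}$;
- an edge *blocked* if both ends are active and at least one is blocked.

By Lemma 1(a), these properties are determined by the *past* $x_1,\dots,x_{t-1}$. A blocked edge stays blocked until one of its ends is clustered. Among the edges that are ever blocked, let $B_{\rm in}$ count those that end up inside a cluster, and let $B_{\rm cut}$ count those that are cut.

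By Lemma 1(b), every previously drawn vertex $u$ with $\rho(u)\ge r$ is slow. This has two consequences.

**(A)** *A pivot $p$ with $\rho(p)>r$ is blocked when it is drawn.* Indeed, $p$ was unsettled but not marked in round $r$, so it has an earlier neighbour $u$ with $\rho(u)\ge r$.

**(B)** *If $v$ is $r$-detached, then $v$ or $p(v)$ is blocked when $p(v)$ is drawn.* Take $u$ as in the definition of $r$-detached. If $u=p(v)$, apply (A). Otherwise $u$ is a previously drawn slow neighbour of $v$.

**The swap.** At step $t$, consider the paths $(u,v,w)$ on three distinct vertices such that $uv,vw\in E$ and both $v$ and $w$ are active. Select some of these paths by a rule that depends only on the past. Summing over all steps $t$, let $F$ count the selected paths whose first vertex $u$ is $x_t$, and let $L$ count those whose last vertex $w$ is $x_t$.

Given the past, $w$ is drawn with probability $1/(n-t+1)$, and $u$ is drawn with the same probability or with probability zero. Hence

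$$\mathbb E F\le\mathbb E L .$$

If $x_t=w$, then $w=p(v)$. So each ordered pair $(u,v)$ contributes at most once to $L$ over the whole run. We apply the swap with three selection rules.

**Swap 1: $u$ is slow.** An edge first becomes blocked when a neighbour $u$ of one of its ends $v$ is drawn. This $u$ is not a pivot, since $v$ stays active, so $u$ was already slow. Thus $F\ge B_{\rm in}+B_{\rm cut}$.

If $(u,v)$ contributes to $L$, then $p(u)$ cut the edge $uv$ by taking $u$, and $\rho(p(u))\ge r$. Thus $L\le K_r$, and

$$\mathbb E B_{\rm in}+\mathbb E B_{\rm cut}\le k_r.\tag{3}$$

**Swap 2: $u$ is blocked and $uw\notin E$.** Suppose that a pivot $u$ with $\rho(u)\ge r+1$ cuts an edge $vw$ by taking $v$. Then $uw\notin E$, so $u\ne v$, and $(u,v,w)$ is selected by (A). Thus $F\ge K_{r+1}$.

On any selected path, drawing $w$ cuts the blocked edge $uv$ by taking $v$. Thus $L\le B_{\rm cut}$, and

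$$k_{r+1}\le\mathbb E B_{\rm cut}.\tag{4}$$

**Swap 3: $u$ is blocked, $v$ and $w$ are not, and $uw\in E$.** At least $X_r-B_{\rm in}$ of the edges counted by $X_r$ are never blocked. Let $vw$ be one of them, and let $u$ be the pivot of its cluster. When $u$ is drawn, $v$ and $w$ are active and not blocked. By (B), $u$ is blocked, and in particular $u\notin\{v,w\}$. So both $(u,v,w)$ and $(u,w,v)$ are selected. Thus $F\ge2(X_r-B_{\rm in})$.

On any selected path, drawing $w$ puts the blocked edge $uv$ inside a cluster, and $u$ is its only blocked end. Thus $L\le B_{\rm in}$, and

$$\mathbb E X_r\le\tfrac32\,\mathbb E B_{\rm in}.\tag{5}$$

By (3) and (4), $\mathbb E B_{\rm in}\le k_r-k_{r+1}$. Substituting this in (5) proves the lemma. ∎

**Proof of Theorem 1.** By (2), Lemma 3 and Lemma 2,

$$r\,\mathbb E[C_r-C]\le r\,\mathbb E X_r\le\sum_{j=1}^r\mathbb E X_j\le\frac32\sum_{j=1}^r(k_j-k_{j+1})\le\frac32k_1=\mathbb E C\le3\,\mathrm{OPT}.\qquad∎$$

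This completes the proof of (1).

## 4. A faster rate: proof of Theorem 2

Swap 2 counts an edge at a blocked vertex only if that vertex stays active longer than the other end. We use this slack to show that $k_r$ decays. As in [3], we divide time into phases in which degrees halve, here separately for each vertex.

**Lemma 4.** For all integers $r,M\ge1$,

$$k_{r+1}\le\Big(1-\frac1{4M}\Big)k_r+2^{1-M}k_1 .$$

*Proof.* Define slow and blocked as in Lemma 3. Say that a vertex $z$ *loses* a neighbour when that neighbour is clustered and $z$ stays active. Let $A_z$ be the number of neighbours that $z$ loses. Of these, let $S_z$ count those that become slow, and let $L_z$ count those lost while $z$ is blocked.

Then $\sum_z A_z=K_1$ and $\sum_z S_z=K_r$. Also, $\sum_z L_z$ is the count $L$ of Swap 2, so its expectation is at least $k_{r+1}$. It therefore suffices to prove, for each $z$, that

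$$\mathbb E L_z\le\Big(1-\frac1{4M}\Big)\mathbb E S_z+2^{1-M}\,\mathbb E A_z.\tag{6}$$

Let $d$ be the degree of $z$. We may assume $d\ge1$. Let $\sigma$ be the step at which $z$ is clustered. For $t\le\sigma$, let $d_t$ and $s_t$ be the numbers of active and slow neighbours of $z$ at step $t$. Then $A_z=d-d_\sigma$ and $S_z=s_\sigma$.

For $1\le i\le M$, *phase $i$* consists of the steps $t\le\sigma$ with $2^{-i}d<d_t\le2^{1-i}d$. If $t$ lies in a phase, let $q_t$ be the probability, given the past, that $\sigma$ lies in the same phase. For all other $t\le\sigma$, put $q_t=1$. The future clusters are determined by the relative order of the active vertices, and this order is uniform given the past. So $q_t$ depends only on the current set of active vertices.

*Step 1: bounding $L_z$.* If $z$ is never blocked, then $L_z=0$. Otherwise, let $t$ be the step whose draw first makes $z$ blocked. Then $x_t$ is a slow neighbour of $z$, this step leaves the active set unchanged, and $L_z=d_t-d_\sigma$. There are two cases.

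- If $t$ lies in no phase, then $L_z\le d_t\le2^{-M}d$ and $A_z\ge d/2$. So $L_z\le2^{1-M}A_z$.
- If $t$ lies in a phase, then $L_z\le d_t$, and $L_z\le d_t/2$ when $\sigma$ lies in the same phase. So $\mathbb E[L_z\mid x_1,\dots,x_t]\le d_t(1-q_t/2)$.

Given a past in which $z$ is active, the draw at step $t$ makes $z$ blocked with probability at most $s_t/(n-t+1)$. It clusters $z$ with probability $(d_t+1)/(n-t+1)$. Using these two facts in turn gives

$$\mathbb E L_z-2^{1-M}\,\mathbb E A_z\le\mathbb E\sum_{t\le\sigma}\frac{s_t\,d_t\,(1-q_t/2)}{n-t+1}\le\mathbb E\big[S_z(1-q_\sigma/2)\big].\tag{7}$$

*Step 2: $q_\sigma$ is rarely small.* Condition on any prefix $x_1,\dots,x_t$ after which $z$ is still active, and let $0\le\delta<1$. For each phase, consider its first step $\tau>t$ with $q_\tau\le\delta$, if there is one. Whether a given step is $\tau$ is determined by the past of that step. Given that past, $\sigma$ lies in this phase with probability at most $\delta$.

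If $q_\sigma\le\delta$, then $\sigma$ lies in a phase that has such a step $\tau$. A union bound over the $M$ phases therefore gives $\Pr[q_\sigma\le\delta\mid x_1,\dots,x_t]\le M\delta$. Consequently,

$$\mathbb E[q_\sigma\mid x_1,\dots,x_t]\ge\int_0^{1/M}(1-M\delta)\,d\delta=\frac1{2M}.$$

The contribution of step $t$ to $S_z$ is determined by $x_1,\dots,x_t$, and it is zero unless $z$ is still active after that step. Multiply the last inequality by this contribution, take expectations, and sum over $t$. This gives $\mathbb E[S_zq_\sigma]\ge\mathbb E S_z/(2M)$. Substituting in (7) proves (6). ∎

**Proof of Theorem 2.** Iterating Lemma 4 with $M$ fixed gives

$$k_r\le\big(e^{-(r-1)/(4M)}+8M2^{-M}\big)k_1 .$$

Take $M=\lceil\sqrt r\,\rceil$. Then $(r-1)/M\ge\sqrt r-1$, so the first term in parentheses is at most $e^{1/4}e^{-\sqrt r/4}<1.3\,e^{-\sqrt r/4}$. Put $c=\ln2-\frac14$. Since $Me^{-cM}\le1/(ec)$, the second term is at most $\frac8{ec}e^{-M/4}<6.7\,e^{-\sqrt r/4}$. Hence $k_r\le8e^{-\sqrt r/4}k_1$. By (2), Lemma 3 and Lemma 2,

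$$\mathbb E[C_r-C]\le\mathbb E X_r\le\tfrac32k_r\le8e^{-\sqrt r/4}\,\mathbb E C .$$

The last assertion of the theorem follows from $\mathbb E C\le3\,\mathrm{OPT}$. ∎

I do not know whether the order $\sqrt r$ in the exponent is optimal.
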